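\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\mathrm{Log}^{+}(\mathcal A)}

\begin{document}
\title[Brown measure with an arbitrary initial condition]{The Brown measure of free multiplicative Brownian motions with an arbitrary initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_{s,\tau}$, $|\tau-s|\le s$, be the three-parameter free multiplicative Brownian motion. We determine the Brown measure of $xb_{s,\tau}$ for every freely independent operator $x$ with $\tr\log^+|x|<\infty$. The operator $x$ may be non-normal, non-invertible, or unbounded. For $\tau=s$, the log potential is the saddle value of an explicit function of two real variables. For every other $\tau$, the Brown measure is the push-forward of the one at $\tau=s$ under an explicit map.

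Unless $\tau=0$ and $x$ is a multiple of a unitary, this map is a homeomorphism of the plane, and the Brown measure consists of a mass $\dim\ker x$ at the origin and a positive real-analytic density on an explicit open set. These results extend those of Hall and Ho, in which $x$ is unitary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multiplicative models and their initial conditions}

Brownian motion in $GL(N;\C)$ is the multiplicative counterpart of the Ginibre ensemble. Its free analog $b_s$ was introduced by Biane \cite{Bi}, and the Brown measure of $b_s$ was found by Driver, Hall, and Kemp \cite{DHK}. Ho and Zhong \cite{HZ} then treated $ub_s$, with $u$ a freely independent unitary.

Hall and Ho \cite{HH} placed these results in a family $b_{s,\tau}$, indexed by $s>0$ and by a complex number $\tau$ with $|\tau-s|\le s$. The center $\tau=s$ of this disk gives $b_s$, and the boundary point $\tau=0$ gives the free unitary Brownian motion. They computed the Brown measure of $ub_{s,\tau}$ and discovered a \emph{model deformation phenomenon}: for fixed $s$ and $u$, these measures are all push-forwards of the one at $\tau=s$.

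Much less is known about $xb_{s,\tau}$ when $x$ is not unitary, apart from $R$-diagonal $x$, where the work of Haagerup and Larsen \cite{HL} applies. Demni and Hamdi \cite{DH} located a set containing the support when $x$ is a projection and $\tau=0$. Eaknipitsari and Hall \cite{EH} did so for all non-negative $x$ and all $\tau$; see also \cite{HH2} for results on the spectrum. Both \cite{DH} and \cite{EH} leave the measure itself undetermined, and the claim that the set found is the whole support is supported in \cite{EH} by simulations and by analogy.

The problem has a direct meaning for matrices. Brailovskaya, Cook, Kemp, and Parraud \cite{BCKP} proved that, for all $(s,\tau)$, the eigenvalue distribution of the corresponding Brownian motion in $GL(N;\C)$ converges whenever the initial matrices converge in $*$-distribution. The limit is the Brown measure of $xb_{s,\tau}$, where $x$ is the limiting initial condition. In the \emph{additive} setting, arbitrary initial conditions were treated by Zhong \cite{Zh} and by Belinschi, Yin, and Zhong \cite{BYZ}.

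In this paper, we compute
\[
\mu_{s,\tau}=\text{Brown measure of }xb_{s,\tau}
\]
for all $\tau$ in the closed disk and all $x$ in the class $\Log$ on which Brown measures are defined. We assume throughout that $x\ne0$.

\subsection{Formula for the Brown measure}

For $v\ge0$ and $\kappa\in\R$, set
\begin{equation}\label{ab}
\begin{gathered}
D=\sqrt{v+\kappa^2},\qquad \psi=\frac{\sinh D}{D},\\
\alpha(v,\kappa)=e^{\kappa}(\cosh D-\kappa\psi),\qquad
\beta(v,\kappa)=e^{-\kappa}(\cosh D+\kappa\psi).
\end{gathered}
\end{equation}
Our first result describes the center of the disk.

\begin{theorem}\label{intro1}
For every $\lambda\neq0$,
\begin{equation}\label{maxmin}
\tr\log|xb_{s,s}-\lambda|^2=\max_{v\ge0}\,\min_{\kappa\in\R}
\Big\{\tr\log\big(\alpha x^*x+\beta|\lambda|^2-\bar\lambda x-\lambda x^*\big)-\frac vs\Big\}.
\end{equation}
The measure $\mu_{s,s}$ has mass $\dim\ker x$ at the origin. The rest of its mass lies in the open set $\Sigma_s$ where the maximizing $v$ is positive, and there it has a strictly positive real-analytic density.
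\end{theorem}

Theorem \ref{main1} gives explicit descriptions of $\Sigma_s$ and of the density.

\subsection{Relating different values of $\tau$}

Our second result is that the model deformation phenomenon requires no assumption on the initial condition. Write $U_s(\lambda)$ for the quantity in \eqref{maxmin}.

\begin{theorem}\label{intro2}
For all $\tau$ with $|\tau-s|\le s$, the measure $\mu_{s,\tau}$ is the push-forward of $\mu_{s,s}$ under the map
\[
\Phi_{s,\tau}(\lambda)=\lambda\exp\Big\{(\tau-s)\Big(\lambda\frac{\partial U_s}{\partial\lambda}-\frac12\Big)\Big\},\qquad\Phi_{s,\tau}(0)=0.
\]
This map fails to be a homeomorphism of $\C$ exactly when $\tau=0$ and $x$ is a multiple of a unitary. In every other case, the part of $\mu_{s,\tau}$ away from the origin is carried by the open set $\Phi_{s,\tau}(\Sigma_s)$ and has a strictly positive real-analytic density there.
\end{theorem}

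See Theorem \ref{main2} for the density and a bound on it. Remark \ref{unitary} recovers the results of \cite{HH}, and Remark \ref{positive} answers the questions left open in \cite{DH,EH}.

\subsection{The method of proof}

We use the Hamilton--Jacobi method of \cite{DHK}, and our PDE is one derived in \cite[Section 4]{HH}, written in different coordinates. The analysis in \cite{HH} starts from $\tau=0$, where $ub_{s,0}$ is unitary and its law is known. That starting point is lost for general $x$. We replace it with two observations.

First, we choose the regularization so that changing $\tau$ moves the characteristic curves without changing the regularizing parameter. The existence of a smooth solution for \emph{every} $\tau$ in the disk then forces a Lipschitz bound on the gradient at $\tau=s$, uniformly in the regularization. Second, a characteristic curve ending at a prescribed point corresponds to a critical point of the function in \eqref{maxmin}. We show that this function is concave in $v$ and convex in $\kappa$, which settles existence and uniqueness of the critical point.

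Proving a regularized push-forward property and then passing to the limit is an idea from the additive theory \cite{Zh,BYZ}. The positivity of the density comes from an infinitesimal form of Kiselman's minimum principle \cite{Ki}.

\subsection{Table of notation}
\[
\begin{array}{cl}
w=\rho+i\theta & \text{logarithmic coordinate, }\lambda=e^w\\
\gamma & s-\tau\\
\omega & \dim\ker x,\text{ the trace of the kernel projection of }x\\
U^a,\ U_{s,\tau},\ U_s & \text{log potentials of }a,\ xb_{s,\tau},\text{ and }xb_{s,s}\\
S,\ A,\ B,\ \Gamma & \text{traces in \eqref{SAB}}\\
T,\ \Sigma_s,\ F & \text{objects in Definition \ref{domain}}\\
P & \lambda\,\partial U_s/\partial\lambda-\frac12\\
G & \text{regularized potential in \eqref{Gdef}}
\end{array}
\]
Functions on $\C^\times=\C\setminus\{0\}$ are also regarded as $2\pi i$-periodic functions of $w$. Variables used as subscripts on $S$, $F$, $f$, and $G$ denote partial derivatives, and $\partial_w=\frac12(\partial_\rho-i\partial_\theta)$.

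\section{Set-up and statement of results}

\subsection{The free Brownian motions}

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\tr$, and write $\|a\|_2^2=\tr[a^*a]$. Fix $s>0$ and $\gamma=s-\tau$ with $|\gamma|\le s$. Take freely independent semicircular Brownian motions $X_r,\tilde X_r$, and put $Z_r=ie^{i\vartheta}(c_1X_r+ic_2\tilde X_r)$, where the real numbers $c_1,c_2,\vartheta$ satisfy $c_1^2+c_2^2=s$ and $e^{2i\vartheta}(c_1^2-c_2^2)=\gamma$. For adapted $C$, the free It\^o rules \cite{BS,Ni} read
\begin{equation}\label{ito}
\begin{gathered}
\tr[C\,dZ]=0,\qquad dZ\,C\,dZ=-\gamma\tr[C]\,dr,\\
dZ\,C\,dZ^*=dZ^*\,C\,dZ=s\tr[C]\,dr.
\end{gathered}
\end{equation}
As in \cite[Section 2.1]{HH}, let $b_{s,\tau}(r)$ be the norm-continuous solution of
\[
db=b\,\big(dZ-\tfrac12\gamma\,dr\big),\qquad b(0)=1,
\]
and set $b_{s,\tau}=b_{s,\tau}(1)$. The elements $b_{s,\tau}(r)$ and $b_{rs,r\tau}$ have the same $*$-distribution. We take $x$ to be freely independent of $X$ and $\tilde X$.

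\subsection{The Brown measure and its regularization}\label{reg.sec}

Let $\Log$ be the set of closed, densely defined operators $a$ affiliated with $\mathcal A$ such that $\tr\log^+|a|<\infty$. We use the following facts from Haagerup and Schultz \cite[Section 2]{HS}, which extend those of Brown \cite{Br}. The set $\Log$ is a $*$-algebra, and $\tr\log|a_1a_2|=\tr\log|a_1|+\tr\log|a_2|$ on it. For $a\in\Log$, the function $U^a(\lambda)=\tr\log|a-\lambda|^2$ is subharmonic. The Brown measure $\mu^a=\frac1{4\pi}\Delta U^a$ is a probability measure that integrates $\log^+|\xi|$, and $U^a(\lambda)=\int\log|\lambda-\xi|^2\,d\mu^a(\xi)$.

For $\lambda\ne0$ and $\alpha,\beta>1$, consider the positive operator
\begin{align*}
M&=\alpha a^*a+\beta|\lambda|^2-\bar\lambda a-\lambda a^*\\
&=|a-\lambda|^2+(\alpha-1)a^*a+(\beta-1)|\lambda|^2
\end{align*}
and the traces
\begin{equation}\label{SAB}
\begin{aligned}
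S^a(\lambda,\alpha,\beta)&=\tr\log M,& A&=\tr[aM^{-1}a^*],\\
B&=|\lambda|^2\tr[M^{-1}],&\Gamma&=\bar\lambda\tr[aM^{-1}].
\end{aligned}
\end{equation}
Unboundedness of $a$ is harmless here. With $Q=(1+a^*a)^{-1/2}$, the column $\mathcal Y=(aQ,Q)^{\mathsf T}$ is an isometry, and $QMQ=\mathcal Y^*h\mathcal Y$ for a positive definite scalar $2\times2$ matrix $h=h(\lambda,\alpha,\beta)$. Therefore
\begin{equation}\label{bdd}
S^a=\tr\log(1+a^*a)+\tr\log(\mathcal Y^*h\mathcal Y),
\end{equation}
and the spectrum of $\mathcal Y^*h\mathcal Y$ lies between the eigenvalues of $h$. So $S^a$ is real analytic and may be differentiated by the usual rules. Its derivatives are locally bounded, independently of $a$, and the operators $M^{-1/2}$ and $aM^{-1/2}$ are bounded.

We also set
\[
A_0=\|a(a-\lambda)^{-1}\|_2^2,\qquad B_0=\|\lambda(a-\lambda)^{-1}\|_2^2,
\]
with $A_0=B_0=\infty$ if $a-\lambda$ has no inverse in $L^2$.

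\begin{lemma}\label{basic}
We have $S_\alpha=A$, $S_\beta=B$, and
\begin{gather}
S_w-\tfrac12=\tfrac12(\beta B-\alpha A)+i\im\Gamma,\label{Sw}\\
|\Gamma|\le\sqrt{AB},\qquad \alpha A+\beta B\le1+2\sqrt{AB}.\label{CS}
\end{gather}
In particular, $|\sqrt A-\sqrt B|\le1$. As $(\alpha,\beta)\to(1,1)$, we have $S^a\to U^a(\lambda)$, $A\to A_0$, and $B\to B_0$.
\end{lemma}

\begin{proof}
Differentiation gives $S_\alpha$, $S_\beta$, and $S_w=\beta B-\bar\Gamma$. The identity $\tr[M^{-1}M]=1$ says that $\alpha A+\beta B-2\re\Gamma=1$. This gives \eqref{Sw} and, with the Cauchy--Schwarz inequality, \eqref{CS}. If $\eta_-\le\eta_+$ are the numbers $\alpha-1$ and $\beta-1$ in order, then
\[
|a-\lambda|^2+\eta_-|\lambda|^2\le M\le(1+2\eta_+)|a-\lambda|^2+3\eta_+|\lambda|^2 .
\]
The limits follow from operator monotonicity of the logarithm and of $t\mapsto-1/t$, together with the spectral theorem for $|a-\lambda|$.
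\end{proof}

\subsection{Main results}

\begin{definition}\label{domain}
For $\lambda\neq0$, compute $A_0$ and $B_0$ with $a=x$, and let
\[
T(\lambda)=\frac{\log B_0-\log A_0}{B_0-A_0},\qquad
\Sigma_s=\{\lambda\in\C^\times\mid T(\lambda)<s\}.
\]
Here $T=1/A_0$ if $A_0=B_0<\infty$, and $T=0$ if $A_0=B_0=\infty$. For $v>0$, let
\[
F(\lambda,v,\kappa)=S^x\big(\lambda,\alpha(v,\kappa),\beta(v,\kappa)\big).
\]
\end{definition}

For $x\ge0$, the function $T$ is the one in \cite{EH}. It is finite because $x\neq0$. We will see in \eqref{series} that $\alpha,\beta>1$ for $v>0$, while $\alpha=\beta=1$ for $v=0$. In the next theorem, $A$, $B$, and $\Gamma$ are computed with $a=x$ and with $\alpha,\beta$ as in \eqref{ab}.

\begin{theorem}\label{main1}
Let $x\in\Log$ be nonzero and let $s>0$.
\begin{enumerate}
\item The set $\Sigma_s$ is open. For $\lambda\in\Sigma_s$, the equations
\begin{equation}\label{saddle}
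e^{\kappa}A=e^{-\kappa}B=\frac{D}{s\sinh D}
\end{equation}
have a unique solution $(v,\kappa)\in(0,\infty)\times\R$, which is real analytic in $\lambda$.
\item Formula \eqref{maxmin} holds. Explicitly, $U_s=F(\lambda,v,\kappa)-v/s$ on $\Sigma_s$, and $U_s=U^x$ on $\C^\times\setminus\Sigma_s$.
\item The function $U_s$ is $C^1$ on $\C^\times$. The function $P=\lambda\,\partial_\lambda U_s-\frac12$ is bounded, is $\frac1s$-Lipschitz in $w$, and is given by
\begin{equation}\label{Pformula}
P(\lambda)=\begin{cases}\kappa/s+i\im\Gamma,&\lambda\in\Sigma_s,\\[2pt]
\lambda\tr[(\lambda-x)^{-1}]-\frac12,&\lambda\in\C^\times\setminus\Sigma_s.\end{cases}
\end{equation}
\item We have $\mu_{s,s}=\omega\delta_0+\mathbf 1_{\Sigma_s}W_s\,d^2\lambda$, where
\[
W_s=\frac{\partial_{\bar w}P}{\pi|\lambda|^2}
=\frac1{2\pi|\lambda|^2}\Big(\frac1s\frac{\partial\kappa}{\partial\rho}-\frac{\partial\im\Gamma}{\partial\theta}\Big)
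\]
is real analytic and strictly positive on $\Sigma_s$.
\end{enumerate}
\end{theorem}

Let $\Phi_{s,\tau}(\lambda)=\lambda e^{(\tau-s)P(\lambda)}$, with $\Phi_{s,\tau}(0)=0$, and let $\Sigma_{s,\tau}=\Phi_{s,\tau}(\Sigma_s)$. We call the case in which $\tau=0$ and $x^*x$ is a scalar the \emph{exceptional case}.

\begin{theorem}\label{main2}
Let $x\in\Log$ be nonzero and let $|\tau-s|\le s$.
\begin{enumerate}
\item We have $\mu_{s,\tau}=(\Phi_{s,\tau})_*\mu_{s,s}$ and, for $\lambda\ne0$,
\[
U_{s,\tau}(\Phi_{s,\tau}(\lambda))=U_s(\lambda)+\re\big[(\tau-s)(P(\lambda)+\tfrac12)^2\big].
\]
\item Outside the exceptional case, $\Phi_{s,\tau}$ is a homeomorphism of $\C$ and a real-analytic diffeomorphism of $\Sigma_s$ onto $\Sigma_{s,\tau}$. Moreover, $\mu_{s,\tau}=\omega\delta_0+\mathbf 1_{\Sigma_{s,\tau}}W_{s,\tau}\,d^2\lambda$, where $W_{s,\tau}$ is real analytic, strictly positive, and given at $\lambda'=\Phi_{s,\tau}(\lambda)$ by
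\begin{equation}\label{density}
W_{s,\tau}(\lambda')=\frac1{\pi|\lambda'|^2}\,
\frac{\partial_{\bar w}P(\lambda)}{|1+(\tau-s)\partial_wP(\lambda)|^2-|\tau-s|^2(\partial_{\bar w}P(\lambda))^2}.
\end{equation}
\item If $|\tau-s|<s$, then
\[
W_{s,\tau}(\lambda)\le\frac{s}{\pi(s^2-|\tau-s|^2)|\lambda|^2}.
\]
\item In the exceptional case, $\mu_{s,0}$ is carried by a circle and $\Phi_{s,0}$ is not injective.
\end{enumerate}
\end{theorem}

\begin{remark}\label{unitary}
Suppose $x=u$ is unitary. Then $B=|\lambda|^2A$, so \eqref{saddle} gives $\kappa=\rho$ and
\[
M=|\lambda|\,(2\cosh D-e^{-i\theta}u-e^{i\theta}u^*).
\]
The remaining equation involves only $D$ and $\theta$. In the notation of \cite[Section 3]{HH}, it says that $e^{-D}=r_s(\theta)$, and then $\im\Gamma=(\theta-\phi^s(\theta))/s$. Hence, on $\Sigma_s$,
\[
W_s=\frac{1}{2\pi s|\lambda|^2}\frac{d\phi^s}{d\theta},\qquad
\Phi_{s,\tau}(\lambda)=\exp\Big\{i\phi^s+\frac\tau s\big(\rho+i(\theta-\phi^s)\big)\Big\}.
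\]
These are the density and the map in \cite{HH}. The constancy of the logarithmic density in the $\tau$-direction is thus a consequence of the identity $\kappa=\rho$.
\end{remark}

\begin{remark}\label{positive}
If $x$ is normal, then $A$, $B$, and $\Gamma$ are integrals against the law of $x$. For a projection of trace $1-\omega$, for example,
\[
A=\frac{1-\omega}{\alpha+\beta|\lambda|^2-2\re\lambda},\qquad B=|\lambda|^2A+\frac\omega\beta,\qquad\Gamma=\bar\lambda A,
\]
and Theorem \ref{main2} with $\tau=0$ gives the measure studied in \cite{DH}. Off $\Sigma_s$, formula \eqref{Pformula} shows that
\[
\Phi_{s,\tau}(\lambda)=\lambda\exp\big\{\tfrac{s-\tau}2\tr[(x+\lambda)(x-\lambda)^{-1}]\big\},
\]
which is the map $f_{s-\tau}$ of \cite{EH}. For non-scalar $x\ge0$, their set $D_{s,\tau}$, the complement of $f_{s-\tau}(\C\setminus\overline\Sigma_s)$, therefore agrees away from the origin with $\overline\Sigma_{s,\tau}$. By Theorem \ref{main2}, it is exactly the support there.
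\end{remark}

\section{The domain $\Sigma_s$ and the saddle point}

In this section we prove Point 1 of Theorem \ref{main1}. No Brownian motion is involved.

\subsection{Convexity in $\kappa$}

Fix $v>0$ and $\kappa$. The function
\[
\tilde\alpha(u)=\alpha(u^2v,u\kappa)=e^{\kappa u}\Big(\cosh Du-\kappa\frac{\sinh Du}{D}\Big)
\]
satisfies
\begin{equation}\label{alphaprime}
\tilde\alpha'(u)=ve^{\kappa u}\frac{\sinh Du}{D},
\end{equation}
and it solves $\tilde\alpha''=2\kappa\tilde\alpha'+v\tilde\alpha$ with $\tilde\alpha(0)=1$ and $\tilde\alpha'(0)=0$. Thus
\[
\tilde\alpha(u)=1+v\int_{0<t_1<t_2<u}e^{2\kappa(t_2-t_1)}\tilde\alpha(t_1)\,dt_1\,dt_2,
\]
and iteration gives
\begin{equation}\label{series}
\alpha(v,\kappa)-1=\sum_{n\ge1}v^n\int_{0<t_1<\dots<t_{2n}<1}\exp\Big\{2\kappa\sum_{j=1}^n(t_{2j}-t_{2j-1})\Big\}\,dt .
\end{equation}
As a function of $\kappa$, this is the Laplace transform of a positive measure that is not a point mass. So $\log(\alpha-1)$ has positive second derivative in $\kappa$. The same holds for $\log(\beta-1)$, since $\beta(v,\kappa)=\alpha(v,-\kappa)$.

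\begin{lemma}\label{levi}
For each $a\in\Log$, the function
\[
\mathcal L(w,\xi,\eta)=S^a\big(e^w,1+|e^\xi|^2,1+|e^\eta|^2\big)
\]
is plurisubharmonic on $\C^3$. Furthermore,
\[
F_{\kappa\kappa}>0\quad\text{and}\quad F_{w\bar w}F_{\kappa\kappa}>|F_{w\kappa}|^2 .
\]
\end{lemma}

\begin{proof}
We have $M=Y^*Y$ for the column $Y=(a-e^w,\ e^\xi a,\ e^{\eta+w})^{\mathsf T}$, which is holomorphic in $(w,\xi,\eta)$. Let $\Pi$ be the projection $YM^{-1}Y^*$. Along a complex line with parameter $z$,
\begin{align*}
\partial_z\partial_{\bar z}\tr\log M&=\tr[M^{-1}Y'^*Y']-\tr[M^{-1}Y'^*YM^{-1}Y^*Y']\\
&=\|(1-\Pi)Y'M^{-1/2}\|_2^2\ \ge0.
\end{align*}
If this vanishes, then $Y'=YC$ for some operator $C$. In the $w$-direction, $Y'=(-e^w,0,e^{\eta+w})^{\mathsf T}$. The third entry then forces $C=1$, and the second forces $a=0$.

Now take $a=x$, so that $\partial_w\partial_{\bar w}\mathcal L>0$. For fixed $v$, we have $F=\mathcal L(w,\xi(\kappa),\eta(\kappa))$, with $\xi=\frac12\log(\alpha-1)$ and $\eta=\frac12\log(\beta-1)$. The function $\mathcal L$ depends on $\xi$ and $\eta$ only through their real parts, with positive derivative in each, and $\xi'',\eta''>0$. Regard $F$ as a function of $(w,z)\in\C^2$ by putting $\kappa=\re z$. By the chain rule, its Levi form at $(\dot w,\dot z)$ is the Levi form of $\mathcal L$ at $(\dot w,\xi'\dot z,\eta'\dot z)$ plus a positive multiple of $|\dot z|^2$. It is therefore positive definite, which is the claim.
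\end{proof}

\begin{lemma}\label{bounds}
For each $\omega'\in(\omega,1)$ there are constants $c,C>0$, independent of $\lambda$, $v$, and $\kappa$, such that
\begin{equation}\label{lower}
F(\lambda,v,\kappa)\ge\omega'\log|\lambda|^2+\log v+c|\kappa|-C.
\end{equation}
Also,
\begin{equation}\label{upper}
F(\lambda,v,0)\le\tr\log(x^*x+|\lambda|^2)+\log(1+\cosh\sqrt v).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that the law of $x^*x$ gives mass at least $1-\omega'$ to $[\delta,\infty)$. Since $M\ge(\alpha-1)x^*x+(\beta-1)|\lambda|^2$,
\[
F\ge(1-\omega')\log(\delta(\alpha-1))+\omega'\log((\beta-1)|\lambda|^2).
\]
The first term of \eqref{series} gives
\[
\alpha-1\ge v\int_0^1(1-t)e^{2\kappa t}\,dt\ge c'v\,\frac{e^{\max(\kappa,0)}}{1+|\kappa|}
\]
for an absolute constant $c'>0$, and the same holds for $\beta$ with $-\kappa$ in place of $\kappa$. This proves \eqref{lower}. For $\kappa=0$, we have $\alpha=\beta=\cosh\sqrt v$ and $M\le(\alpha+1)(x^*x+|\lambda|^2)$, which proves \eqref{upper}.
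\end{proof}

\subsection{Concavity in $v$}

We prove concavity jointly with $w$, since the stronger statement will be needed in Section \ref{inside.sec}.

\begin{lemma}\label{concave}
Fix $\ell\in\R$. On the set $V>|w-\ell|^2$, define
\[
\hat F(w,V)=F\big(e^w,\ V-|w-\ell|^2,\ \rho-\ell\big)-\rho .
\]
Then the second derivative of $\hat F$ in any nonzero direction $(\dot\rho,\dot\theta,\dot V)$ is at most zero. It can vanish only if $\dot\theta=\dot V=0$ and $x^*x=e^{2\ell}$. In particular, $F_{vv}<0$.
\end{lemma}

\begin{proof}
In these variables, $\kappa=\rho-\ell$ and $D^2=V-\theta^2$. By \eqref{ab}, we have $\hat F=\log\psi+\tr\log N$, where
\[
N=(D\coth D+\kappa)e^{\ell}+(D\coth D-\kappa)e^{-\ell}x^*x-\frac{D}{\sinh D}(e^{-i\theta}x+e^{i\theta}x^*).
\]
Thus $N$ is obtained by substituting $\xi_0=e^{\ell/2}$ and $\xi_1=e^{-\ell/2}x$ in the Hermitian form
\[
n(\xi_0,\xi_1)=(D\coth D+\kappa)|\xi_0|^2+(D\coth D-\kappa)|\xi_1|^2-\frac{2D}{\sinh D}\re(e^{-i\theta}\bar\xi_0\xi_1).
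\]
We claim that, for $\xi_0,\xi_1\in\C$,
\[
n(\xi_0,\xi_1)=\min_{g(0)=\xi_0,\ g(1)=\xi_1}\int_0^1\Big(|g'|^2-2\re\big[(\kappa+i\theta)g\bar g'\big]+V|g|^2\Big)dt .
\]
Indeed, with $g=e^{i\theta t}\varphi$ the integrand is $|\varphi'|^2+D^2|\varphi|^2-\kappa(|\varphi|^2)'$. The minimizer solves $\varphi''=D^2\varphi$, and evaluating the integral gives the claim.

The integrand is affine in $(\rho,\theta,V)$, so $n(\xi_0,\xi_1)$ is concave in these variables. Along any line, the $2\times2$ matrix of $n$ therefore has negative semidefinite second derivative. Hence $N''\le0$, and
\[
(\tr\log N)''=\tr[N^{-1}N'']-\|N^{-1/2}N'N^{-1/2}\|_2^2\le0,
\]
with equality only if $N'=0$.

Next, $\log\psi=\sum_{j\ge1}\log(1+D^2/(\pi j)^2)$ has positive first derivative and negative second derivative with respect to $D^2=V-\theta^2$. So $(\log\psi)''\le0$, with equality only if $\dot\theta=\dot V=0$. In that case $N'=\dot\rho\,(e^\ell-e^{-\ell}x^*x)$, and the lemma follows.
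\end{proof}

\subsection{The saddle point}

By Lemmas \ref{levi} and \ref{bounds}, the function $F(\lambda,v,\cdot)$ has a unique critical point $\kappa(\lambda,v)$, which is its minimum. By the implicit function theorem, both $\kappa(\lambda,v)$ and
\[
f(\lambda,v)=\min_\kappa F(\lambda,v,\kappa)
\]
are real analytic for $v>0$. Lemmas \ref{levi} and \ref{concave} give
\begin{equation}\label{fsigns}
f_{vv}=F_{vv}-\frac{F_{v\kappa}^2}{F_{\kappa\kappa}}<0,\qquad
f_{w\bar w}=F_{w\bar w}-\frac{|F_{w\kappa}|^2}{F_{\kappa\kappa}}>0 .
\end{equation}

\begin{proposition}\label{fprop}
The minimizer $\kappa(\lambda,v)$ is characterized by $e^\kappa A=e^{-\kappa}B$, and there $f_v=\psi\sqrt{AB}$. As $v$ increases from $0$ to $\infty$, the derivative $f_v$ decreases strictly from $1/T(\lambda)$ to $0$. Finally, $f(\lambda,v)\to U^x(\lambda)$ as $v\to0$.
\end{proposition}

\begin{proof}
Let $\psi'=(\cosh D-\psi)/(2D^2)>0$ be the derivative of $\psi$ with respect to $D^2$. From \eqref{ab},
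\[
\partial_\kappa\alpha=2v\psi'e^\kappa,\qquad\partial_v\alpha=e^\kappa(\tfrac12\psi-\kappa\psi').
\]
Using $\beta(v,\kappa)=\alpha(v,-\kappa)$ and Lemma \ref{basic}, we obtain
\begin{align*}
F_\kappa&=2v\psi'\,(e^\kappa A-e^{-\kappa}B),\\
F_v&=\tfrac12\psi\,(e^\kappa A+e^{-\kappa}B)-\kappa\psi'\,(e^\kappa A-e^{-\kappa}B).
\end{align*}
This proves the first sentence. By \eqref{fsigns}, the positive function $f_v$ is strictly decreasing, and by \eqref{upper} its limit at infinity is zero. The limit of $f$ at $v=0$ follows from $U^x\le f\le F(\lambda,v,0)$ and Lemma \ref{basic}.

Set $\kappa_0=\frac12\log(B_0/A_0)$, with $\kappa_0=0$ if $A_0=B_0=\infty$. For fixed $\kappa$, Lemma \ref{basic} gives $B/A\to e^{2\kappa_0}$ as $v\to0$; in the infinite case, we use $|\sqrt A-\sqrt B|\le1$. So for fixed $\kappa\neq\kappa_0$ and small $v$, the derivative $F_\kappa$ has the sign of $\kappa-\kappa_0$. By convexity, $\kappa(\lambda,v)\to\kappa_0$. Thus $\alpha,\beta\to1$ along the minimizers, and
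\begin{equation}\label{Tformula}
\lim_{v\to0}f_v=\frac{\sinh\kappa_0}{\kappa_0}\sqrt{A_0B_0}=\frac1{T(\lambda)}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Point 1 of Theorem \ref{main1}]
The equations \eqref{saddle} say that $\kappa=\kappa(\lambda,v)$ and $f_v=1/s$. By Proposition \ref{fprop}, they have a solution exactly when $T(\lambda)<s$, and the solution is then unique. Since $f_{vv}<0$, the implicit function theorem gives openness and analyticity.
\end{proof}

We also see that the maximum in \eqref{maxmin} is attained at the solution of \eqref{saddle} when $\lambda\in\Sigma_s$, and at $v=0$ otherwise.

\section{The PDE for $G$}

Let $a(r)=xb_{s,\tau}(r)$. For $0\le r\le1$ and $\eps>0$, define
\begin{equation}\label{Gdef}
G(r,w,\eps)=S^{a(r)}(e^w,\cosh\eps,\cosh\eps)-\rho .
\end{equation}
With $A$, $B$, and $\Gamma$ evaluated at the same arguments, Lemma \ref{basic} gives
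\begin{equation}\label{gradG}
G_\rho=(B-A)\cosh\eps,\qquad G_\theta=-2\im\Gamma,\qquad G_\eps=(A+B)\sinh\eps,
\end{equation}
and therefore
\begin{equation}\label{energy}
\tfrac14\big(G_\eps^2-G_\rho^2\tanh^2\eps\big)=AB\sinh^2\eps\ \ge0.
\end{equation}
Here $M=\cosh\eps\,(|a-\lambda/\cosh\eps|^2+|\lambda|^2\tanh^2\eps)$, so $G$ is the regularized potential of \cite{HH} in new coordinates, up to an explicit function. We derive its PDE directly.

\begin{theorem}\label{pde.thm}
The function $G$ and all its derivatives in $(w,\eps)$ are $C^1$ in $(r,w,\eps)$, and
\begin{equation}\label{pde}
G_r=\frac s4\big(G_\eps^2-G_\rho^2\tanh^2\eps\big)+\re\Big[\gamma\Big(G_w^2-\frac14\Big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $x$ is bounded. Put $c=\cosh\eps$ and
\[
y=e^{-w}a(r),\quad q=cy-1,\quad k=q^*y,\quad m=c(y^*y+1)-y-y^*,\quad R=m^{-1}.
\]
Then $G=\rho+\tr\log m$, $A=\tr[Ry^*y]$, $B=\tr R$, and $G_w=\frac12-\tr[Rk]$. By \eqref{ito},
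\[
dm=k\,dZ+dZ^*k^*+\big(cs\tr[y^*y]-\tfrac12\gamma k-\tfrac12\bar\gamma k^*\big)\,dr.
\]
The free It\^o formula for the logarithm (\cite{Ni}; see also \cite[Section 4.4]{HH}) states that
\[
d\tr\log m=\tr[R\,dm]-\tfrac12\tr[R\,dm\,R\,dm].
\]
Applying \eqref{ito} again, we find
\begin{equation}\label{drift}
G_r=sB\big(c\tr[y^*y]-\tr[k^*Rk]\big)+\re\big[\gamma(\tr[Rk]^2-\tr[Rk])\big].
\end{equation}
The last term is $\re[\gamma(G_w^2-\frac14)]$.

For the first term, note that $R=c(q^*q+\sinh^2\eps)^{-1}$, and put $\tilde R=c(qq^*+\sinh^2\eps)^{-1}$. Then $qR=\tilde Rq$, $\tr\tilde R=\tr R$, and $qRq^*=c-\tilde R\sinh^2\eps$. Hence
\[
c\tr[y^*y]-\tr[k^*Rk]=\tr[\tilde Ryy^*]\sinh^2\eps .
\]
Expanding $c^2yy^*=qq^*+q+q^*+1$ and using $qR=\tilde Rq$ shows that $\tr[\tilde Ryy^*]=\tr[Ry^*y]=A$. Now \eqref{pde} follows from \eqref{drift} and \eqref{energy}.

For general $x$, let $x_n=x\mathbf 1_{[0,n]}(|x|)$ and $a_n=x_nb_{s,\tau}(r)$. Then $a_n\to a(r)$ in measure and $a_n^*a_n$ increases to $a(r)^*a(r)$. Thus the first term in \eqref{bdd} converges. The isometries $\mathcal Y$ in \eqref{bdd} converge in measure, hence in $L^2$. So the second term converges, together with all its derivatives in $(w,\eps)$, and these derivatives are locally bounded uniformly in $n$ and $r$. The form of \eqref{pde} integrated in $r$ therefore passes to the limit.

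Since $a(r)$ is continuous in measure, the same reasoning shows that the derivatives of $G$ in $(w,\eps)$ are jointly continuous. Differentiating the integrated equation gives the stated regularity.
\end{proof}

\section{The Hamilton--Jacobi analysis}

\subsection{The characteristic curves}

Introduce real momenta $p_\rho,p_\theta,p_\eps$, and write $p_w=\frac12(p_\rho-ip_\theta)$. The characteristic system of \eqref{pde} is
\begin{equation}\label{char}
\begin{aligned}
\dot w&=\frac s2p_\rho\tanh^2\eps-\gamma p_w,&\qquad\dot p_w&=0,\\
\dot\eps&=-\frac s2p_\eps,&\dot p_\eps&=-\frac s2\,p_\rho^2\,\frac{\tanh\eps}{\cosh^2\eps}.
\end{aligned}
\end{equation}
Its solutions exist for all time, and they conserve
\[
E=\tfrac14(p_\eps^2-p_\rho^2\tanh^2\eps).
\]

\begin{lemma}\label{HJ}
Consider a solution of \eqref{char} with $\eps>0$ on a subinterval of $[0,1]$. If $(p_\rho,p_\theta,p_\eps)=(G_\rho,G_\theta,G_\eps)$ at one time, then this holds on the whole subinterval, and
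\begin{equation}\label{HJvalue}
\frac d{dr}G(r,w(r),\eps(r))=-sE-\re\big[\gamma(p_w^2+\tfrac14)\big].
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{pde} as $G_r=H(\mathbf x,\nabla G)$, with $\mathbf x=(\rho,\theta,\eps)$. Then \eqref{char} reads $\dot{\mathbf x}=-\nabla_{\mathbf p}H$, $\dot{\mathbf p}=\nabla_{\mathbf x}H$. Differentiating the PDE shows that if $\dot{\mathbf x}=-\nabla_{\mathbf p}H(\mathbf x,\nabla G)$, then $(\mathbf x,\nabla G)$ solves this system. By uniqueness for ODEs, the closed set of times at which $\mathbf p=\nabla G$ is also open. Finally, $dG/dr=H-\mathbf p\cdot\nabla_{\mathbf p}H$, which is \eqref{HJvalue}.
\end{proof}

Given $(r,w,\eps)$ with $\eps>0$, we may solve \eqref{char} backward from time $r$, taking the gradient of $G$ as the momentum. Since $G_\eps>0$, both $p_\eps$ and $\eps$ increase as time decreases. Lemma \ref{HJ} thus applies on all of $[0,r]$. We call this solution the \emph{backward characteristic} through $(r,w,\eps)$.

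\begin{proposition}\label{apriori}
For $r>0$, each of $|G_\rho|$, $|G_\theta|$, and $|G_\eps|$ is at most $1+2/(rs)$. Consequently, for each $r_0>0$, the function $G$ is Lipschitz on $[r_0,1]\times\C\times(0,\infty)$. It extends continuously to $\eps=0$, with
\[
G(r,w,0)=U^{a(r)}(e^w)-\rho .
\]
\end{proposition}

\begin{proof}
Follow the backward characteristic, and let $A$ and $B$ denote values at time $0$. By \eqref{energy}, $E=AB\sinh^2\eps(0)>0$. Since $p_\eps\ge2\sqrt E$ along the curve, we have $\eps(0)\ge rs\sqrt E$. Therefore
\[
\sqrt{AB}=\frac{\sqrt E}{\sinh\eps(0)}\le\frac1{rs}.
\]
By \eqref{CS} and \eqref{gradG}, the three momenta at time $0$ are at most $1+2/(rs)$ in absolute value. The momenta $p_\rho$ and $p_\theta$ are constant, and $0<p_\eps(r)\le p_\eps(0)$, so the same bounds hold at time $r$. The PDE then bounds $G_r$, and Lemma \ref{basic} identifies the boundary value.
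\end{proof}

\subsection{Varying $\tau$ with $s$ fixed}

Write $g^\gamma(w,\eps)$ for $G(1,w,\eps)$ computed with the parameter $\gamma$. Set
\[
P^\eps(w)=\partial_wg^0(w,\eps),\qquad\Psi^\eps_\gamma(w)=w-\gamma P^\eps(w).
\]

\begin{proposition}\label{deform}
For $|\gamma|\le s$ and $\eps>0$,
\begin{align}
(\partial_wg^\gamma)(\Psi^\eps_\gamma(w),\eps)&=P^\eps(w),\label{def1}\\
g^\gamma(\Psi^\eps_\gamma(w),\eps)&=g^0(w,\eps)-\re\big[\gamma(P^\eps(w)^2+\tfrac14)\big].\label{def2}
\end{align}
The function $P^\eps$ is $\frac1s$-Lipschitz. As $\eps\to0$, it converges locally uniformly to $P$. In particular, $U_s$ is $C^1$ on $\C^\times$, and $P$ is bounded and $\frac1s$-Lipschitz in $w$.
\end{proposition}

\begin{proof}
Take the backward characteristic through $(1,w,\eps)$ for the parameter $0$. Along it, $p_w=P^\eps(w)$. Replace $w(r)$ by $w(r)-r\gamma p_w$, and leave $\eps(r)$ and the momenta unchanged. The result solves \eqref{char} for the parameter $\gamma$ and has the same initial data. Since $G(0,\cdot,\cdot)$ does not depend on $\gamma$, Lemma \ref{HJ} gives \eqref{def1} and \eqref{def2}.

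Suppose that $|P^\eps(w_1)-P^\eps(w_2)|>|w_1-w_2|/s$. Then
\[
\gamma=\frac{w_1-w_2}{P^\eps(w_1)-P^\eps(w_2)}
\]
is an admissible parameter, and $\Psi_\gamma^\eps(w_1)=\Psi_\gamma^\eps(w_2)$. By \eqref{def1}, $P^\eps(w_1)=P^\eps(w_2)$, which is a contradiction.

By Proposition \ref{apriori}, the functions $P^\eps$ are uniformly bounded, and $g^0(\cdot,\eps)\to U_s-\rho$ uniformly. The remaining claims follow from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{The formula for the potential}

\begin{proof}[Proof of Point 2 of Theorem \ref{main1}]
Take $\gamma=0$. Suppose first that $\lambda=e^{\rho+i\theta}\in\Sigma_s$, and let $(v,\kappa)$ solve \eqref{saddle}. We exhibit a characteristic that ends at $(1,\rho+i\theta,0)$. With $u=1-r$ and $\tilde\beta(u)=\beta(u^2v,u\kappa)$, define $\eps(r)\ge0$ and the other variables by
\begin{gather*}
\cosh^2\eps(r)=\tilde\alpha(u)\tilde\beta(u),\qquad
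\rho(r)=\rho+\frac12\log\frac{\tilde\beta(u)}{\tilde\alpha(u)},\qquad\theta(r)=\theta,\\
p_\rho=\frac{2\kappa}s,\qquad p_\theta=G_\theta(0,w(0),\eps(0)),\qquad p_\eps=-\frac2s\dot\eps .
\end{gather*}
Then $\sinh\eps(r)=\sqrt v\,\sinh(Du)/D$, so $\eps(r)>0$ for $r<1$ and $\eps(1)=0$. Differentiating, and using \eqref{alphaprime} for $\dot\rho$, we get
\[
\dot\eps=-\frac{\sqrt v\cosh Du}{\cosh\eps},\qquad
\dot\eps^2=v+\kappa^2\tanh^2\eps,\qquad\dot\rho=\kappa\tanh^2\eps .
\]
The derivative of the middle identity gives the equation for $\dot p_\eps$. So we have a solution of \eqref{char}, with $E=v/s^2$.

We now check the initial momenta. For $(\rho_0,\eps_0)$ near $(\rho(0),\eps(0))$,
\begin{equation}\label{G0}
G(0,\rho_0+i\theta,\eps_0)=S^x\big(\lambda,e^{\rho-\rho_0}\cosh\eps_0,e^{\rho_0-\rho}\cosh\eps_0\big)-\rho .
\end{equation}
At $(\rho(0),\eps(0))$, the last two arguments are $\alpha(v,\kappa)$ and $\beta(v,\kappa)$. By \eqref{saddle},
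\begin{equation}\label{aAbB}
\alpha A=\frac{D\coth D-\kappa}s,\qquad\beta B=\frac{D\coth D+\kappa}s.
\end{equation}
Differentiating \eqref{G0}, we find at the initial point that
\begin{align*}
G_\rho&=\beta B-\alpha A=\frac{2\kappa}s=p_\rho,\\
G_\eps&=(\alpha A+\beta B)\tanh\eps(0)=\frac2s\,\frac{\sqrt v\cosh D}{\cosh\eps(0)}=p_\eps(0).
\end{align*}
Lemma \ref{HJ} therefore applies on $[0,1)$ and gives
\[
G(r,w(r),\eps(r))=F(\lambda,v,\kappa)-\rho-rv/s.
\]
By Proposition \ref{apriori}, we may let $r\to1$. This yields $U_s(\lambda)=F(\lambda,v,\kappa)-v/s$.

Now suppose that $T(\lambda)\ge s$. For $\gamma=0$, we have $G_r\ge0$ by \eqref{energy} and \eqref{pde}. Since $b_{t,t}(s/t)$ has the $*$-distribution of $b_{s,s}$, it follows that
\begin{equation}\label{monotone}
U^x\le U_s\le U_t\quad\text{on }\C^\times,\qquad s\le t.
\end{equation}
For $t>T(\lambda)$, the first part of the proof gives $U_t(\lambda)\le f(\lambda,v_t)$, where $f_v(\lambda,v_t)=1/t$. By Proposition \ref{fprop}, as $t$ decreases to $T(\lambda)$, we have $v_t\to0$ and $f(\lambda,v_t)\to U^x(\lambda)$. Hence $U_s(\lambda)=U^x(\lambda)$.
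\end{proof}

\section{Outside the domain}

Since $P$ is Lipschitz, the restriction of $\mu_{s,s}$ to $\C^\times$ is absolutely continuous, with density $\partial_{\bar w}P/(\pi|\lambda|^2)$ almost everywhere. We show that this density vanishes almost everywhere on the whole of
\[
K=\C^\times\setminus\Sigma_s .
\]
No regularity of the boundary of $\Sigma_s$ is needed.

\begin{proposition}\label{outside}
Let $\lambda=e^w\in K$ and put $\Lambda=\lambda(\lambda-x)^{-1}$. Then $P(\lambda)=\tr\Lambda-\frac12$, and
\begin{equation}\label{Pprime}
\frac{P(w')-P(w)}{w'-w}\to P'(w):=\tr[\Lambda(1-\Lambda)]\quad\text{as }w'\to w\text{ with }e^{w'}\in K.
\end{equation}
Consequently, $\mu_{s,s}(K)=0$. Furthermore, if $\gamma P'(w)=1$ for some $|\gamma|\le s$, then $\gamma=s$ and $x^*x$ is a scalar.
\end{proposition}

\begin{proof}
By \eqref{Tformula}, we have on $K$ that
\begin{equation}\label{AB0}
\sqrt{A_0B_0}\le1/T\le1/s,
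\end{equation}
and the first inequality is strict unless $A_0=B_0$. By \eqref{CS}, $B_0\le1+2/s$. So $R_\lambda=(\lambda-x)^{-1}$ is locally bounded in $L^2$ for $\lambda\in K$.

Multiplicativity of the determinant and the inequality $\log t\le t-1$ give, for $z\in\C$,
\[
U^x(\lambda+z)-U^x(\lambda)=\tr\log|1+zR_\lambda|^2\le2\re(z\tr R_\lambda)+|z|^2\|R_\lambda\|_2^2 .
\]
Since $U^x\le U_s$ with equality at $\lambda$, the left-hand side is also at most $2\re(z\,\partial_\lambda U_s(\lambda))+O(|z|^2)$. If these two linear functions of $z$ were different, their minimum would have average $-c\delta$ on the circle $|z|=\delta$, for some $c>0$. This would contradict the subharmonicity of $U^x$. Hence $\partial_\lambda U_s(\lambda)=\tr R_\lambda$, which is the formula for $P$.

For $\lambda'\in K$, we have $R_{\lambda'}-R_\lambda=(\lambda-\lambda')R_\lambda R_{\lambda'}$. As $\lambda'\to\lambda$, this tends to zero in $L^1$ and stays bounded in $L^2$, so it tends to zero weakly in $L^2$. Therefore
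\[
\frac{\tr R_{\lambda'}-\tr R_\lambda}{\lambda'-\lambda}=-\tr[R_\lambda R_{\lambda'}]\to-\tr[R_\lambda^2],
\]
which gives \eqref{Pprime}. Almost every point of $K$ is a Lebesgue density point of $K$ at which the Lipschitz function $P$ is differentiable. At such a point, \eqref{Pprime} forces $\partial_{\bar w}P=0$. Thus $\mu_{s,s}(K)=0$.

Finally, $\|\Lambda\|_2^2=B_0$ and $\|1-\Lambda\|_2^2=A_0$, so $|P'|\le\sqrt{A_0B_0}$. If $\gamma P'=1$, then equality holds here and throughout \eqref{AB0}. Hence $1-\Lambda=c\Lambda^*$ with $|c|=1$. Taking adjoints and multiplying by $c$ gives $c-c\Lambda^*=\Lambda$, so $c=1$. Then $P'=\|\Lambda\|_2^2=1/s$, and $\gamma=s$. Multiplying $\Lambda+\Lambda^*=1$ by $(\lambda-x)^*$ on the left and by $\lambda-x$ on the right gives $x^*x=|\lambda|^2$.
\end{proof}

\begin{proposition}\label{atom}
We have $\mu_{s,s}(\{0\})=\omega$.
\end{proposition}

\begin{proof}
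Let $\omega<\omega'<1$. Take $v=1$ in \eqref{maxmin} and use \eqref{lower} for a lower bound, and take $\kappa=0$ and use \eqref{upper} for an upper bound. For $0<|\lambda|\le1$, this gives
\[
\omega'\log|\lambda|^2-C\le U_s(\lambda)\le\omega\log|\lambda|^2+C,
\]
with $C$ independent of $\lambda$. The average of $U_s$ on the circle $|\lambda|=e^\rho$ is $2\int\log\max(e^\rho,|\xi|)\,d\mu_{s,s}(\xi)$. After division by $2\rho$, it tends to $\mu_{s,s}(\{0\})$ as $\rho\to-\infty$. So $\omega\le\mu_{s,s}(\{0\})\le\omega'$, and we let $\omega'$ decrease to $\omega$.
\end{proof}

\section{Inside the domain}\label{inside.sec}

\begin{proof}[Proof of Points 3 and 4 of Theorem \ref{main1}]
On $\Sigma_s$, the function $U_s$ is the critical value of $F-v/s$, so it is real analytic and $\partial_wU_s=F_w$. Equations \eqref{Sw} and \eqref{aAbB} then give $P=\kappa/s+i\im\Gamma$. Together with Propositions \ref{deform} and \ref{outside}, this proves Point 3.

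Differentiating the relations $\partial_wU_s=f_w$ and $f_v=1/s$ and using \eqref{fsigns}, we obtain
\[
\partial_{\bar w}P=\partial_w\partial_{\bar w}U_s=f_{w\bar w}-\frac{|f_{wv}|^2}{f_{vv}}>0 .
\]
Since $\partial_{\bar w}P$ is real, it equals $\frac12(\partial_\rho\re P-\partial_\theta\im P)$, which gives the formula for $W_s$. Propositions \ref{outside} and \ref{atom} account for the remaining mass.
\end{proof}

The next result is the counterpart inside $\Sigma_s$ of the last statement of Proposition \ref{outside}. It is what allows us to reach the circle $|\tau-s|=s$.

\begin{proposition}\label{strict}
Let $e^{w_0}\in\Sigma_s$, and let $dP$ be the real differential of $P$ at $w_0$. If $\gamma\,dP(\zeta)=\zeta$ for some $\zeta\ne0$ and $|\gamma|\le s$, then $\gamma=s$ and $x^*x$ is a scalar.
\end{proposition}

\begin{proof}
Let $(v(w),\kappa(w))$ solve \eqref{saddle}. Put $\ell=\re w_0-\kappa(w_0)$ and $V(w)=v(w)+|w-\ell|^2$. Since $\kappa(w)$ minimizes $F(e^w,v(w),\cdot)$, we have for $w$ near $w_0$ that
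\[
U_s(e^w)-\rho\le\hat F(w,V(w))-\frac{V(w)}s+\frac{|w-\ell|^2}s,
\]
with equality at $w_0$. At that point $\partial_V\hat F=1/s$, so the second derivatives of $V(w)$ do not contribute to the Hessian of the right-hand side.

Let $\mathcal H$ be the real $2\times2$ Hessian of $U_s(e^w)$ at $w_0$. By Lemma \ref{concave},
\[
\langle\mathcal H\zeta,\zeta\rangle\le2|\zeta|^2/s,
\]
and equality for $\zeta\ne0$ requires that $\zeta$ be real and $x^*x$ be a scalar. The trace of $\mathcal H$ is positive by Point 4 of Theorem \ref{main1}, so both eigenvalues of $\mathcal H$ lie in $(-2/s,2/s]$.

Identifying $\R^2$ with $\C$, we have $\overline{dP(\zeta)}=\frac12\mathcal H\zeta$. The hypothesis thus gives $|\mathcal H\zeta|\ge2|\zeta|/s$, which forces $\mathcal H\zeta=2\zeta/s$. So $x^*x$ is a scalar, $\zeta$ is real, and $dP(\zeta)=\zeta/s$. Hence $\gamma=s$.
\end{proof}

\section{Relating different values of $\tau$}

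In the coordinate $w$, the map $\Phi_{s,\tau}$ is $\Psi_\gamma(w)=w-\gamma P(w)$. The maps $\Psi_\gamma$ and $\Psi_\gamma^\eps$ commute with translation by $2\pi i$. They differ from the identity by bounded continuous functions, so they are proper and, by Brouwer's fixed point theorem, surjective.

\subsection{Proof of the push-forward property}

\begin{proof}[Proof of Point 1 of Theorem \ref{main2}]
Fix $\eps>0$ and write $\tilde P=\partial_wg^\gamma(\cdot,\eps)$. By \eqref{def1}, the map $\Psi_\gamma^\eps$ has the smooth left inverse $w\mapsto w+\gamma\tilde P(w)$, so it is a diffeomorphism. Its Jacobian is continuous in $\gamma$ and equals $1$ at $\gamma=0$, so it preserves orientation.

On the cylinder $\C/2\pi i\mathbb Z$, consider the measure
\[
\nu_\gamma^\eps=\frac1\pi\,\partial_{\bar w}\tilde P\,d\rho\,d\theta,
\]
which is non-negative by Lemma \ref{levi}. It is represented by the two-form $\frac1{2\pi i}\,d\tilde P\wedge dw$. By \eqref{def1},
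\[
(\Psi_\gamma^\eps)^*(d\tilde P\wedge dw)=dP^\eps\wedge(dw-\gamma\,dP^\eps)=dP^\eps\wedge dw .
\]
Therefore $\nu^\eps_\gamma=(\Psi_\gamma^\eps)_*\nu_0^\eps$.

Now let $\eps\to0$. By Proposition \ref{apriori}, $g^\gamma(\cdot,\eps)\to U_{s,\tau}-\rho$ uniformly. So $\nu_\gamma^\eps$ converges vaguely to the restriction of $\mu_{s,\tau}$ to $\C^\times$, identified with the cylinder. If $\chi$ is continuous with compact support on the cylinder, then $\chi\circ\Psi_\gamma^\eps\to\chi\circ\Psi_\gamma$ uniformly, with supports in a fixed compact set, by Propositions \ref{apriori} and \ref{deform}. Hence $\mu_{s,\tau}$ and $(\Phi_{s,\tau})_*\mu_{s,s}$ agree on $\C^\times$. Both are probability measures, so they also agree at the origin.

Letting $\eps\to0$ in \eqref{def2} and adding $\re\Psi_\gamma(w)=\rho-\re[\gamma P]$ to both sides gives the formula for $U_{s,\tau}$.
\end{proof}

\subsection{The maps and the densities}

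\begin{proof}[Proof of Points 2, 3, and 4 of Theorem \ref{main2}]
Assume that we are not in the exceptional case. Suppose that $\Psi_\gamma(w_1)=\Psi_\gamma(w_1+\zeta)$ with $\zeta\ne0$. The function $\gamma P$ is $1$-Lipschitz, and its increment from $w_1$ to $w_1+\zeta$ is $\zeta$. It follows that
\[
\gamma P(w_1+t\zeta)=\gamma P(w_1)+t\zeta,\qquad0\le t\le1.
\]
If some point of this segment lies over $\Sigma_s$, this contradicts Proposition \ref{strict}. Otherwise the entire segment lies over $K$, and then $\gamma P'=1$ on it, contradicting Proposition \ref{outside}.

So $\Psi_\gamma$ is a proper continuous bijection, and it induces a homeomorphism of $\C^\times$. Since $|\Phi_{s,\tau}(\lambda)/\lambda|$ is bounded above and away from zero, $\Phi_{s,\tau}$ is a homeomorphism of $\C$.

Over $\Sigma_s$, the map $\Psi_\gamma$ is real analytic, with Jacobian
\[
J=|1-\gamma\,\partial_wP|^2-|\gamma|^2(\partial_{\bar w}P)^2 .
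\]
By Proposition \ref{strict}, the Jacobian of $\Psi_{t\gamma}$ does not vanish for $0\le t\le1$. Hence $J>0$. Point 2 now follows from Point 1, Theorem \ref{main1}, and the change of variables formula.

For Point 3, put $k=|\gamma|/s<1$ and $\sigma=s\,\partial_{\bar w}P$. The Lipschitz bound says that $s|\partial_wP|+\sigma\le1$, so $0<\sigma\le1$ and
\[
J\ge(1-k+k\sigma)^2-k^2\sigma^2=(1-k)(1-k+2k\sigma)\ge(1-k^2)\sigma .
\]
Thus $\partial_{\bar w}P/J\le1/(s(1-k^2))$, and the bound follows from \eqref{density}.

In the exceptional case, $xb_{s,0}$ is a multiple of a unitary, so its Brown measure is carried by a circle. By Point 1 and the positivity of $W_s$, the continuous map $\Phi_{s,0}$ sends $\Sigma_s$ into that circle. The open set $\Sigma_s$ has $\mu_{s,s}$-measure $1$ and is thus nonempty. By invariance of domain, $\Phi_{s,0}$ is not injective.
\end{proof}

Theorems \ref{intro1} and \ref{intro2} are contained in Theorems \ref{main1} and \ref{main2}.

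\end{document}
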